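# Cup and cap synchronization at every order: universality classes and stability of the biased states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cup and Cap Synchronization is a topological model of node dynamics with up to $(M+1)$-body interactions, whose $4\pi$-periodic phases can retain an initial bias. Its stationary states have been described only for $M=2,3$, without an analysis of their dynamical stability. Here we classify the onset of synchronization for every $M$ and all positive exponents, when the bias-dependent couplings are attractive. The effect of the bias is fixed by an integer $p\in\{2,\dots,M\}$, so each order adds exactly one class. We show that the critical bias reported for $M=3$ does not exist in the model for which it was reported. It does exist in another four-body model, and it is impossible with three-body kernels. For Lorentzian frequencies and attractive couplings, we prove at every order that linear stability reduces to one inequality. When the bias vanishes at the edge of the locked population, the same inequality is necessary and sufficient for nonlinear stability under persistent disturbances. For constant bias, no eigenvalue vanishes at the desynchronization fold. The fold instead marks the appearance of a self-similar avalanche of phase slips.

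---

Higher-order interactions change the synchronization transition of the Kuramoto model [1] in two well-known ways. One type of three-body coupling gives abrupt desynchronization at a threshold that depends on the initial condition [2,3]. Another gives a hysteresis loop [4,5]. Wang, Zhang and Bianconi [6] recently obtained both from one model built with cup and cap products. For $M=3$ they found hysteresis together with bias dependence, which they regarded as unavailable to three-body models. They also reported a critical bias separating continuous from abrupt desynchronization.

Two questions remain open. The first is what happens at arbitrary order. Costa, Novaes and de Aguiar [7] solved models of arbitrary order that contain only integer order parameters, using the Ott–Antonsen reduction [8]. That reduction does not close for the half-integer order parameters which carry the bias.

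The second question is stability. The biased states are examples of multibranch entrainment [9,10]. For the pure three-body model of Refs. [2,3], Xu, Wang and Skardal [11] associated desynchronization with a collective eigenvalue crossing zero. Xu and Skardal [12] then derived the continuum characteristic equations, in the manner of Mirollo and Strogatz [13], and found the partially locked states to be linearly neutral. For the pairwise model, Dietert, Fernandez and Gérard-Varet [14] proved nonlinear stability through Volterra equations. We borrow the amplitude–phase splitting and the Volterra formulation from these works.

Here we address both questions through a positivity property of cup products that holds for any number of factors. It gives the complete list of classes, corrects the two four-body claims above, and controls the linear response. We then isolate the marginally locked oscillators. Their phase slips are invisible to linearization but contribute at first order in the size of a perturbation. All results are analytical, and the proofs are in Methods.

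## Results

### Background on the model and its stationary states

On the fully connected simplicial complex with $N\to\infty$, the phases $\theta\in\mathbb R/4\pi\mathbb Z$ of the model of Ref. [6] obey

$$\dot\theta=\omega+\operatorname{Im}(He^{-i\theta}),\qquad H=F[\rho]=\sum_{n=1}^M\sigma_n\Theta_n,\tag{1}$$

$$\Theta_n=\int e^{i\theta_1}\prod_{r=1}^{n-1}K_r(\theta_r-\theta_{r+1})\prod_{r=1}^n\rho(d\theta_r),\qquad K_r(x)=\cos^{h_r-1}\frac x2 .\tag{2}$$

Here $\rho$ is the distribution of the oscillators and the $h_r\ge1$ are integers. The frequency density $g$ is even and positive, and its Fourier transform $\hat g$ decays exponentially. This includes the Gaussian and the Lorentzian.

Let $X_q=\int e^{iq\theta}d\rho$ for $q\in\mathbb Z/2$. Writing $K_r(x)=\sum_k\kappa_r(k)e^{ikx}$, where $\kappa_r(k)\ge0$, gives

$$\Theta_n=\sum_{k_1,\dots,k_{n-1}}\Big(\prod_r\kappa_r(k_r)\Big)X_{1-k_1}X_{k_1-k_2}\cdots X_{k_{n-1}} .\tag{3}$$

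We consider stationary states with $H=\Lambda>0$. Oscillators with $|\omega|>\Lambda$ drift, with density proportional to $|\omega-\Lambda\sin\theta|^{-1}$. The others sit at $\theta_\omega=\arcsin(\omega/\Lambda)$ or at $\theta_\omega+2\pi$, with probabilities $[1\pm b(\omega)]/2$. We call the even function $b$ the *bias profile*, and put $w=bg$. The states of Ref. [6] have constant bias $b=2\eta-1$.

For constant bias, the condition $\Lambda=F$ defines the synchronized branch

$$\sigma_1=S(\Lambda,b):=\frac{\Lambda-\sum_{n\ge2}\sigma_n\Theta_n}{X_1}.\tag{4}$$

It starts at $\sigma_c=S(0^+,b)$. The onset is *supercritical* if $S>\sigma_c$ for small $\Lambda$, and *subcritical* if $S<\sigma_c$. In the subcritical case the order parameter cannot fall continuously to zero as $\sigma_1$ is lowered.

### Critical behavior at arbitrary order

Let $D_n$ be the number of maximal runs of even entries in $(h_1,\dots,h_{n-1})$. We call the order $n$ *biased* if $D_n\ge1$. Put $\iota=1$ if an entry equal to $1$ precedes the first even entry, and $\iota=0$ otherwise.

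**Theorem 1.** *For constant bias, $\Theta_n=b^{2D_n}\phi_n(\Lambda)$, where $\phi_n(\Lambda)>0$ for all $\Lambda>0$. The function $\phi_n$ is analytic at $0$, and*

$$\phi_n(\Lambda)=d_n\Lambda^{p_n}[1+O(\Lambda)],\qquad d_n>0 .$$

*If $D_n=0$, then $p_n=1$ and $\phi_n$ is odd. Otherwise $p_n=2D_n+\iota$.*

Unless stated otherwise, we assume that $\sigma_n\ge0$ for the biased orders and that at least one of these couplings is positive. Let $D$ be the least $D_n$ among the biased orders with $\sigma_n>0$. We define the *class* of the model as

$$p=2D+\iota .$$

By Theorem 1, $S$ is strictly decreasing in $|b|$ at every $\Lambda$, and $S(\Lambda,0)$ is even. Let $\alpha\Lambda^{2m}$ be the first nonconstant term of $S(\Lambda,0)$, so that $m=1$ generically and $m=2$ at a cusp. Then, uniformly in $|b|\le1$,

$$S=\sigma_c+\alpha\Lambda^{2m}[1+O(\Lambda^2)]-\beta b^{2D}\Lambda^{p-1}[1+O(\Lambda)],\tag{5}$$

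where $\beta=\frac{2}{\pi g(0)}\sum_{D_n=D}\sigma_nd_n>0$. Comparing the two powers, and solving $\partial_\Lambda S=0$, gives the classification.

**Corollary.** *If $\alpha<0$, the onset is subcritical for every bias. If $\alpha>0$, there are three cases.*

1. *If $p<2m+1$, the onset is subcritical for every $b\neq0$. As $b\to0$, the branch has a fold at $\Lambda_J$, with*
$$\Lambda_J\simeq\Big[\frac{(p-1)\beta b^{2D}}{2m\alpha}\Big]^{\frac1{2m+1-p}},\qquad \sigma_c-S(\Lambda_J,b)\simeq\frac{2m+1-p}{p-1}\,\alpha\Lambda_J^{2m}.$$
2. *If $p=2m+1$, there is a critical bias $b^\star=(\alpha/\beta)^{1/(2D)}$. The onset is supercritical for $|b|<b^\star$ and subcritical for $|b|>b^\star$.*
3. *If $p>2m+1$, the onset is supercritical for every bias, with $\Lambda\simeq[(\sigma_1-\sigma_c)/\alpha]^{1/(2m)}$.*

Class $p$ needs at least $2D-1+\iota=p-1$ exponents. The alternating sequences $(2,1,2,\dots,2)$ and $(1,2,1,\dots,2)$ attain this bound. Hence **the classes available at order $M$ are exactly $p=2,\dots,M$.**

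| Class $p$ | Generic onset ($m=1$) | Cusp ($m=2$) |
|---|---|---|
| 2 | $\Lambda_J\propto b^2$ | $\Lambda_J\propto\lvert b\rvert^{2/3}$ |
| 3 | critical bias | $\Lambda_J\propto\lvert b\rvert$ |
| 4 | continuous | $\Lambda_J\propto b^4$ |
| 5 | continuous | critical bias |
| $\ge6$ | continuous | continuous |

**Table I.** Effect of the bias on a transition that is continuous at $b=0$.

Every pair $(m,p)$ occurs if enough orders are allowed. For a Lorentzian of half-width $\Delta$, one has $X_k=R^{|k|}$ for integer $k$, and $\Lambda/R=2\Delta/(1-R^2)$. Put $m-1$ entries equal to $3$ before one of the alternating sequences. By Eq. (3), $\Theta_n/R$ is a polynomial of degree $n-1$ in $R^2$ for $n\le m$. Set the other unbiased couplings with $n>m$ to zero. Then $\sigma_2,\dots,\sigma_m$ can cancel the terms $R^2,\dots,R^{2m-2}$ of $S(\Lambda,0)$, as in the integer models of Ref. [7].

### The roles of three-, four- and five-body interactions

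The four-body example of Ref. [6] has $(h_1,h_2)=(5,2)$. Like every $M=3$ model with odd $h_1\ge3$ and even $h_2$, it has $p=2$, the class already present at $M=2$. Its onset is therefore subcritical for **every** $\eta\ne1/2$ and every $\sigma_2$.

For standard Gaussian frequencies the expansion is (see the Supplementary Information)

$$S=\sigma_c-\frac{16\sigma_3}{45\pi}\sqrt{\frac8\pi}\;b^2\Lambda+\Big[\frac1{\sqrt{8\pi}}-\frac{5\sigma_2}{64}-\frac{223\,\sigma_3b^2}{315\pi}\Big]\Lambda^2+O(\Lambda^3).\tag{6}$$

At $\sigma_3=5$ the bracket vanishes when $\sigma_2\approx2.553-14.42\,b^2$. For $b=0.6$ and $b=1$ this gives $-2.64$ and $-11.87$, the values listed in Fig. 6 of Ref. [6] for $\delta^\star=0.3$ and $0.5$. The reported thresholds thus coincide with the zeros of a subleading coefficient. The leading term, linear in $\Lambda$, never vanishes for $b\neq0$.

The coexistence of hysteresis and bias dependence does not require four bodies either. Take $M=2$ with the even kernel $K=\cos^2(x/2)+\cos(x/2)$. At $b=0$ its branch is that of the hysteretic model $h_1=3$. By Theorem 1, the second term makes the desynchronization threshold $\min_\Lambda S$ decrease strictly with $|b|$.

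A critical bias, by contrast, does require four bodies.

**Proposition.** *Let $M=2$, with couplings of any sign and any real even trigonometric polynomial in $x/2$ as kernel. Then the direction of the onset is the same for all $b\ne0$.*

*Proof.* We have $\Theta_2=\sum_k\kappa(k)X_{1-k}X_k$. By Eq. (13) in Methods, the terms with integer $k$ are odd in $\Lambda$ and independent of $b$. The other terms are $b^2$ times even functions. Hence $S=S_{\rm even}(\Lambda)+b^2S_{\rm odd}(\Lambda)$, and the sign of its lowest nonconstant term does not depend on $b\neq0$. ∎

At $M=3$, class $p=3$ occurs precisely for $h_1=1$ and even $h_2$, the case set aside in Ref. [6]. For $(h_1,h_2)=(1,2)$ and Gaussian frequencies,

$$b^{\star2}=\frac{9}{32\sigma_3}\sqrt{\frac\pi2}.$$

The unbiased branch of this model is the Kuramoto one and has no cusp. The full scenario described in Ref. [6], with hysteresis above a cusp and a critical bias below it, first occurs at $M=4$. For example, $h=(5,1,2)$ with $\sigma_3=0$ gives

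$$b^{\star2}=\frac{9\pi}{10\sigma_4}\Big[\frac1{\sqrt{8\pi}}-\frac{5\sigma_2}{64}\Big].$$

### Linear stability at arbitrary order

We now take $g(\omega)=\Delta/[\pi(\omega^2+\Delta^2)]$. We allow any profile $0\le b(\omega)\le1$ that is nonincreasing in $|\omega|$, and denote the stationary state by $\rho_*$.

Let $\rho_*$ be transported by an arbitrary continuous field $H(t)$. The phases modulo $2\pi$ stay on the Ott–Antonsen manifold [8]. Thus $X_k=Z^k$ for integers $k\ge0$, where $\dot Z=-\Delta Z+(H-\bar HZ^2)/2$. The flow commutes with $\theta\mapsto\theta+2\pi$, so the initially drifting oscillators never contribute to a half-integer order parameter.

Write $Z=re^{i\psi}$ and $H=(\Lambda+a+ic)e^{i\psi}$, and measure all phases from $\psi$. The exact equations are

$$\dot r=-\Delta r+\tfrac12(\Lambda+a)(1-r^2),\qquad \dot\psi=\frac{1+r^2}{2r}\,c,\tag{7}$$

$$\dot\theta=\omega-\dot\psi-(\Lambda+a)\sin\theta+c\cos\theta,\qquad X_q=\int_{-\Lambda}^{\Lambda}w\,e^{iq\theta(\omega,t)}d\omega,\tag{8}$$

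for half-integer $q$, with $\theta(\omega,0)=\theta_\omega$. We put

$$s=\sqrt{\Lambda^2-\omega^2},\qquad s_0=\sqrt{\Lambda^2+\Delta^2},\qquad R=r(0)=\frac{s_0-\Delta}{\Lambda}.$$

In this frame $F$ is a polynomial in $r$ and in the half-integer $X_q$, with $q$ of both signs. Its derivatives at $\rho_*$ define

$$A=\frac{1-R^2}2\,\frac{\partial F}{\partial r},\qquad U(\theta)+iV(\theta)=\sum_{q\in\mathbb Z+1/2}\frac{\partial F}{\partial X_q}e^{iq\theta}.$$

The function $U$ is even, $V$ is odd, and both change sign under a shift by $2\pi$.

Since $(1+R^2)/(2R)=s_0/\Lambda$, the linearized equations for $\delta r=r-R$ and $x=\theta-\theta_\omega$ are

$$\delta\dot r=-s_0\,\delta r+\tfrac12(1-R^2)a,\qquad \dot x=-sx-a\sin\theta_\omega-\frac{s_0-s}{\Lambda}\,c .$$

By parity in $\omega$, the linear response is $\delta F=k_a*a-i\,k_c*c$. Here $*$ is convolution in time, and

$$k_a(t)=Ae^{-s_0t}-\int_{-\Lambda}^{\Lambda} w\,U'(\theta_\omega)\sin\theta_\omega\,e^{-st}d\omega,\tag{9}$$

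$$k_c(t)=\frac1\Lambda\int_{-\Lambda}^{\Lambda} w\,V'(\theta_\omega)(s_0-s)\,e^{-st}d\omega .\tag{10}$$

Both kernels are integrable, because $d\omega/s=d\theta_\omega$. Let $\tilde k_a,\tilde k_c$ be their Laplace transforms. The state is *linearly stable* if neither $1-\tilde k_a(\lambda)$ nor $1+\tilde k_c(\lambda)$ vanishes for $\operatorname{Re}\lambda\ge0$.

We define the *bulk gain* and the *edge gain* by

$$G=\tilde k_a(0),\qquad G_e=2w_eU(\pi/2),\qquad\text{where } w_e=w(\Lambda^-).$$

**Theorem 2.** *For every $M$ and all exponents, the following hold.*

1. *The function $1-\tilde k_a$ has no zero in $\operatorname{Re}\lambda\ge0$ if and only if $G<1$.*
2. *If all $\sigma_n\ge0$, then $1+\tilde k_c$ has no zero there. The state is then linearly stable if and only if $G<1$.*
3. *If $w_e>0$, then $G_e>0$. For constant bias,*
$$1-G-G_e=X_1\,\partial_\Lambda S.\tag{11}$$

At a biased fold, therefore, $G=1-G_e<1$. No eigenvalue reaches zero, and for attractive couplings linear stability continues onto the backward part of the branch. The term $G_e$ comes from the motion of the locking boundary. It is absent when the self-consistency equation is differentiated at a fixed set of locked oscillators, as in the finite-size argument of Ref. [11].

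### Nonlinear stability and phase slips at the locking edge

The bias profiles form a continuum of stationary states, so a perturbed solution need not return to $\rho_*$. We use instead a Lipschitz form of the classical notion of stability under persistent disturbances.

We call $\rho_*$ *robustly stable* if there are $C,\delta_0>0$ with the following property. Suppose that the initial law of $(\theta,\omega)$ is within total variation $\delta\le\delta_0$ of $\rho_*$. Suppose also that $H=F[\rho]+u(t)$, where $u$ is continuous and $|u|\le\delta$. Then

$$\big||H(t)|-\Lambda\big|\le C\delta\qquad\text{for all }t\ge0 .$$

The perturbations need not be smooth or symmetric, and need not lie on the Ott–Antonsen manifold.

The Paley–Wiener theorem [15] states that if $k\in L^1(0,\infty)$ and $1-\tilde k\neq0$ on $\operatorname{Re}\lambda\ge0$, then $(1-k*)^{-1}$ is the identity plus convolution with an $L^1$ kernel. For a linearly stable state, the operators $(1-k_a*)^{-1}$ and $(1+k_c*)^{-1}$ therefore have finite norms $N_a$ and $N_c$ on $L^\infty(0,\infty)$. We put

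$$\Gamma=4w_e\Big(N_a\|U\|_\infty+\frac{s_0}{\Lambda}N_c\|V\|_\infty\Big).$$

**Theorem 3.** *For every $M$ and all exponents, the following hold.*

1. *If all $\sigma_n\ge0$, $G<1$ and $\Gamma<1$, then $\rho_*$ is robustly stable. Each order parameter stays within $O(\delta)$ of its stationary value, up to a common rotation of the phases.*
2. *If $G+G_e\ge1$, then $\rho_*$ is not robustly stable.*

*In particular, if all $\sigma_n\ge0$ and $w_e=0$, robust stability holds if and only if $G<1$.*

Part 1 covers every constant bias at sufficiently large $\sigma_1$. It also covers small constant bias at every $\Lambda$ where $S(\Lambda,0)$ and $\partial_\Lambda S(\Lambda,0)$ are positive (see Methods). By Eq. (11), part 2 covers the fold and the whole backward branch, including its linearly stable portion.

The mechanism behind part 2 is a feedback. A dip of the field unlocks marginal oscillators, and each slip by $2\pi$ reverses their contribution to the half-integer order parameters. This deepens the dip. When $G<1<G+G_e$, the small-amplitude limit of this process has the exact self-similar solution

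$$\Lambda-H(t)=\frac{2\varkappa}{\Lambda\,(t_0-t)^2},\tag{12}$$

for a suitable $\varkappa>1/4$ that depends only on $G_e/(1-G)$.

Theorems 2 and 3 also hold for $M=2$ and $h_1=0$, where $\Theta_2=X_{1/2}^2$. There $U+iV=2\sigma_2X_{1/2}e^{i\theta/2}$, and the sign properties used in the proofs are immediate. At $\sigma_1=0$ this is the model of Refs. [2,3].

## Discussion

The effect of the bias on the onset of Cup and Cap Synchronization is determined by the runs of even exponents and by the position of the first unit exponent. Each order adds one class. The feature specific to four-body interactions is a critical bias, and five-body interactions are the first to combine it with a cusp of the unbiased branch.

The same positivity excludes oscillatory instabilities for attractive couplings and Lorentzian frequencies. The fold of a biased branch is then not a saddle-node of the linearized dynamics. It is the point where phase slips at the locking edge supply the missing gain.

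Our results concern the fully connected continuum limit. Theorem 2 and the first part of Theorem 3 are proved for Lorentzian frequencies only, while the second part extends to Gaussian frequencies. For constant bias we have not decided robust stability in the window $G+G_e<1\le\Gamma$. Finally, part 2 of Theorem 3 proves unbounded amplification of small disturbances, but does not follow the avalanche to its final state.

## Methods

### Positivity of the cup product

Fix $n$ and a stationary state whose profile is nonnegative and not almost everywhere zero. On $I=[-\pi,\pi]$ define

$$\mu(\theta)=\rho(\theta)+\rho(\theta+2\pi),\qquad \nu(\theta)=\rho(\theta)-\rho(\theta+2\pi).$$

Both densities are even and nonnegative, and $\mu$ is $2\pi$-periodic and independent of $b$. The density $\nu$ vanishes on $I$ for $|\theta|>\pi/2$. For $|\theta|<\pi/2$,

$$\nu(\theta)=\Lambda w(\Lambda\sin\theta)\cos\theta,\qquad \mu(\theta)-\mu(\pi-\theta)=\Lambda g(\Lambda\sin\theta)\cos\theta>0 .$$

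The second identity holds because the drifting density depends only on $\sin\theta$.

In $\Theta_n$, count $h_0$ and $h_n$ as odd. Call $r\in\{1,\dots,n\}$ a *wall* if $h_{r-1}$ and $h_r$ have different parity. There are $2D_n$ walls. The integrand of Eq. (2) changes sign under $\theta_r\mapsto\theta_r+2\pi$ at a wall and is unchanged elsewhere. So $\theta_r$ is integrated over $I$ against $\mu_r=\nu$ at walls, and against $\mu_r=\mu$ elsewhere.

Let $T_rv(x)=\int_IK_r(x-y)v(y)\,dy$, and define

$$L_1=e^{i\theta},\quad L_{r+1}=T_r(L_r\mu_r),\qquad Y_n=1,\quad Y_r=T_r(Y_{r+1}\mu_{r+1}).$$

The functions $Y_r$ and $C_r=\operatorname{Re}L_r$ are even, and $\operatorname{Im}L_r$ is odd. For each $r$ we have $\Theta_n=\int_IC_rY_r\mu_r$. Let $j$ be the first wall, with $j=n$ if there is none.

**Lemma 1.**

1. *$Y_r>0$ on $(-\pi,\pi)$, and $\operatorname{Im}L_r\ge0$ on $[0,\pi]$.*
2. *$C_r>0$ on $(-\pi/2,\pi/2)$ for $r\le j$, and on $(-\pi,\pi)$ for $r>j$. Moreover $\Theta_n>0$.*
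3. *For Lorentzian $g$ and a nonincreasing profile, $C_rY_r$ is nonincreasing on $[0,\pi/2]$ at every wall.*

*Proof.* (1) For $x,y\in[0,\pi]$ we have $\cos\frac{x-y}2\ge|\cos\frac{x+y}2|$. Hence $K_r(x-y)\pm K_r(x+y)\ge0$, and the sum is positive when $x,y<\pi$. These are the kernels of $T_r$ on even and odd functions, so the claim follows by induction.

(2) Suppose that $C_r(y)>0$ and $C_r(y)\ge|C_r(\pi-y)|$ for $|y|<\pi/2$, as holds for $r=1$. Then $v=C_r\mu$ satisfies $v(y)\pm v(\pi-y)>0$ on that interval.

For $r<j$, the kernel $K_r$ is a nonnegative integer power of $(1+\cos x)/2$. Therefore $K_r(x-y)\ge K_r(\pi-x-y)\ge0$ for $|x|,|y|<\pi/2$. The identity

$$C_{r+1}(x)\pm C_{r+1}(\pi-x)=\int_{-\pi/2}^{\pi/2}[K_r(x-y)\pm K_r(\pi-x-y)]\,[v(y)\pm v(\pi-y)]\,dy$$

then carries the supposition up to $r=j$.

If there is no wall, $\Theta_n=\int_{-\pi/2}^{\pi/2}[v(y)+v(\pi-y)]\,dy>0$ with $v=C_n\mu$. Otherwise $C_j\nu$ is even, nonnegative and nonzero. The argument of (1) then gives the claim for $r>j$, and $\Theta_n=\int C_jY_j\nu>0$.

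(3) Let $\mathcal D$ be the set of even nonnegative functions on $I$ that are nonincreasing on $[0,\pi]$. It is closed under products. It is also preserved by $T_r$. Indeed, its elements are superpositions of indicators of intervals $[-y,y]$, and

$$\partial_x\int_{-y}^yK_r(x-t)\,dt=K_r(x+y)-K_r(x-y)\le0 .$$

Both $\nu$ and the Poisson kernel $\mu\propto(1+R^2-2R\cos\theta)^{-1}$ lie in $\mathcal D$. Hence every $Y_r$ does.

Next consider convergent power series in $\cos\theta$ with nonnegative coefficients. This class contains $C_1$, $\mu$ and the kernels $K_r$ with $r<j$, and is closed under products. It is also closed under convolution, as one sees by comparing coefficients of $u$ and $v$ in

$$\frac1{2\pi}\int_Ie^{u\cos(x-y)+v\cos y}dy=\sum_{l\ge0}\frac{(u^2+v^2+2uv\cos x)^l}{4^l\,(l!)^2}.$$

So $C_j$ is such a series, and is nonnegative and nonincreasing on $[0,\pi/2]$. It follows that $C_j\nu\in\mathcal D$, and then $C_r\in\mathcal D$ for all $r>j$. ∎

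### Proof of Theorem 1

Each wall contributes one factor $b$, and Lemma 1 gives $\phi_n>0$.

For an integer $k\ge1$, the stationary mean of $e^{ik\theta}$ at frequency $\omega$ is the boundary value at $\lambda=-i\omega$ of

$$\Big[\frac{\sqrt{\lambda^2+\Lambda^2}-\lambda}{\Lambda}\Big]^k=k\int_0^\infty e^{-\lambda t}J_k(\Lambda t)\frac{dt}t ,$$

where $J_k$ is the Bessel function. Hence, for such $k$ and for half-integer $q$,

$$X_k=k\int_0^\infty\hat g(t)J_k(\Lambda t)\frac{dt}t,\qquad X_q=b\Lambda\int_{-\pi/2}^{\pi/2}g(\Lambda\sin\theta)\cos\theta\cos q\theta\,d\theta.\tag{13}$$

Both are analytic at $\Lambda=0$, because $\hat g$ decays exponentially. The function $X_k=O(\Lambda^k)$ has parity $(-1)^k$, the function $X_q$ is odd, and $X_1\simeq\pi g(0)\Lambda/2$.

Suppose $D_n=0$. The indices in each product in Eq. (3) are integers with sum $1$, so $\Theta_n$ is odd. The products linear in $\Lambda$ have one factor $X_1$ and all other factors $X_0=1$. Their weights are nonnegative, and the weight of $k_1=\dots=k_{n-1}=0$ is positive. Thus $p_n=1$ and $d_n>0$.

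Suppose $D_n\ge1$, and use $\Theta_n=\int C_jY_j\nu$. As $\Lambda\to0$, the measure $\mu$ tends weakly to the uniform one, and $\nu/(b\Lambda)\to g(0)\cos\theta$ on $|\theta|<\pi/2$. The proof of Lemma 1(1) applies to these limits. So $Y_j/(b\Lambda)^{2D_n-1}$ tends to a function that is positive on $(-\pi,\pi)$. For $C_j$ there are two cases.

- If $\iota=0$, then $h_r\ge3$ for all $r<j$, and $C_j\to\cos\theta\prod_{r<j}\kappa_r(1)$. The product is positive.
- If $h_l=1$ for some $l<j$, then $L_{l+1}$ is the constant $\Theta_l\simeq d_l\Lambda$. Hence $C_j/\Lambda\to d_l\prod_{l<r<j}\kappa_r(0)>0$.

In both cases $\Theta_n/(b^{2D_n}\Lambda^{2D_n+\iota})$ has a positive limit. ∎

### Proof of Theorem 2

Varying one factor of Eq. (2) at a time gives $U+iV=\sum_n\sigma_n\sum_{\text{walls }r}L_rY_r$. By Lemma 1, $U'\le0$ and $V\ge0$ on $[0,\pi/2]$. If $w_e>0$, the second wall gives $U(\pi/2)>0$, so $G_e>0$. If the profile vanishes, then $U=V=0$.

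*Amplitude.* By Eq. (9),

$$\tilde k_a(\lambda)=\frac A{\lambda+s_0}+\int\frac{d\varpi}{\lambda+s},\qquad d\varpi=-wU'(\theta_\omega)\sin\theta_\omega\,d\omega\ge0 .$$

If $G\ge1$, then $1-\tilde k_a$ has a zero on $[0,\infty)$, since $\tilde k_a\to0$ at infinity. Let $G<1$. If $A\ge0$, then $|\tilde k_a|\le G<1$ on the half-plane. If $A<0$, write

$$1-\tilde k_a=\frac{\lambda+s_0-A}{\lambda+s_0}\Big[1-\frac1{\lambda+s_0-A}\int\Big(1+\frac{s_0-s}{\lambda+s}\Big)d\varpi\Big].$$

Since $s<s_0$, the subtracted term has its largest modulus at $\lambda=0$. There it equals $(Gs_0-A)/(s_0-A)<1$. This proves part 1.

*Phase.* Put $B=\Lambda-\int wV'd\omega$. Equation (10) gives $1+\tilde k_c=(\lambda+s_0)Q/\Lambda$, where

$$Q=\frac B{\lambda+s_0}+2\int_0^{\pi/2}\frac{\bar w\,V's}{\lambda+s}\,d\theta,\qquad \bar w(\theta)=w(\Lambda\sin\theta),\quad s=\Lambda\cos\theta .$$

We first show that $B\ge0$. Let $V_0=\sum_n\sigma_n\sum_{r\text{ not a wall}}Y_r\operatorname{Im}L_r$. This function is odd, $2\pi$-periodic and nonnegative on $[0,\pi]$. Rotating all phases by $\varphi$ multiplies $F$ by $e^{i\varphi}$. Differentiating at $\varphi=0$ gives $\Lambda=\int V'\nu+\int V_0'\mu$. Thus $B=-\int V_0\mu'\ge0$.

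For $\lambda\neq0$, integration by parts gives

$$Q=\frac B{\lambda+s_0}+2\int_0^{\pi/2}\frac{Vs}{\lambda+s}\,(-d\bar w)+2\int_0^{\pi/2}\frac{V\bar w\,\Lambda\sin\theta}{\lambda+2s+s^2/\lambda}\,d\theta .$$

For $\lambda=0$, the last term is replaced by $2w_eV(\pi/2)$. Every term has nonnegative real part when $\operatorname{Re}\lambda\ge0$.

If $B>0$, the first term has positive real part. If $B=0$, then $\int wV'd\omega=\Lambda$. So $V$ is a nonzero trigonometric polynomial and $\bar w$ is strictly decreasing near $0$. The second term then has positive real part. This proves part 2.

*Slope.* For constant bias, differentiate the stationary value of $F$ in $\Lambda$ at fixed couplings. We have $dR/d\Lambda=(1-R^2)/(2s_0)$ and $\partial_\Lambda\theta_\omega=-\sin\theta_\omega/s$, and these together contribute $G$. The endpoints $\omega=\pm\Lambda$ in Eq. (8) contribute $G_e$. Differentiating $\Lambda=F$ along $\sigma_1=S$ now gives Eq. (11). ∎

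### Nonlinear response to a small field

**Lemma 2.** *Let $\tilde\rho(t)$ be $\rho_*$ transported by $H(t)$, and let $\ell=\sup|a|+(s_0/\Lambda)\sup|c|$, with suprema over $[0,T]$. For small $\ell$, uniformly in $T$ and in $t\le T$,*

$$e^{-i\psi}F[\tilde\rho]=\Lambda+k_a*a-i\,k_c*c+\mathcal N+O(\ell^{3/2}),\tag{14}$$

*where*

$$\mathcal N(t)=\int_{\Lambda-\ell-\ell^{3/2}\le|\omega|<\Lambda}w\,\big[(U+iV)(\theta(\omega,t))-(U+iV)(\theta_\omega)\big]d\omega .$$

*Proof.* The fixed point $R$ of Eq. (7) attracts at rate $s_0$. Hence $\delta r$ is $O(\ell)$ and differs from its linear response by $O(\ell^2)$. Also $\dot\psi=s_0c/\Lambda+O(\ell^2)$. By Eq. (8),

$$\dot x=-s\sin x+\omega(1-\cos x)+\big[-a\sin\theta+c\cos\theta-\dot\psi\big],$$

and the bracket has modulus at most $2\ell+O(\ell^2)$. The linearized solution satisfies $|x_{\rm lin}|\le2\ell/s$. We split the locked oscillators into three groups.

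*Bulk: $s^2\ge8\Lambda\ell$.* At $|x|=4\ell/s$, the restoring term has size $4\ell+O(\ell^2)$ and the second term has size at most $\ell$. So $|x|\le4\ell/s$ at all times. The terms dropped by linearization are $O(\ell^2/s^2)$, which gives $x-x_{\rm lin}=O(\ell^2/s^3)$. Since $d\omega=s\,d\theta_\omega$, the resulting error in $X_q$ is $O(\ell^2\int s^{-2}d\theta_\omega)=O(\ell^{3/2})$.

*Trapped layer: $s^2<8\Lambda\ell$ and $|\omega|<\Lambda-\ell-\ell^{3/2}$.* Take $\omega>0$, the other sign being symmetric. The velocity at $\theta=\pi/2$ is at most $\omega-\Lambda+\ell+O(\ell^2)<0$. Since $\Lambda-\omega<8\ell$, the velocity at $\pi/2-5\sqrt{\ell/\Lambda}$ is positive. The oscillator starts and stays between these two points, so $x=O(\ell^{1/2})$. The layer has width $O(\ell)$ and contributes $O(\ell^{3/2})$.

*Edge layer.* The remaining oscillators give $\mathcal N$.

The linear response of the last two groups, which is included in the kernels, is $O(\ell\int d\omega/s)=O(\ell^{3/2})$. Finally, every order parameter changes by $O(\ell)$, so the Taylor remainder of the polynomial $F$ is $O(\ell^2)$. ∎

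### Proof of Theorem 3, part 1

Given a perturbed solution $\rho$, transport $\rho_*$ by its field $H$ to obtain $\tilde\rho$. A common flow does not increase total variation. The kernels in Eq. (2) are bounded, so $H=F[\tilde\rho]+O(\delta)$ at all times.

The edge layer has weight $\int w\,d\omega=2w_e\ell+o(\ell)$. Lemma 2 therefore gives

$$|a-k_a*a|\le4w_e\|U\|_\infty\ell+o(\ell)+O(\delta),$$
$$|c+k_c*c|\le4w_e\|V\|_\infty\ell+o(\ell)+O(\delta).$$

By Theorem 2 both convolution operators are invertible, so $\ell\le\Gamma\ell+o(\ell)+O(\delta)$. Hence there are $\ell_0$ and $C'$, independent of $T$, such that $\ell(T)\le\ell_0$ implies $\ell(T)\le C'\delta$.

The function $\ell(T)$ is continuous, and $\ell(0)=O(\delta)$. For small $\delta$ it can never reach $\ell_0$, so $\ell\le C'\delta$ for all $T$. The bound on the order parameters follows from the proof of Lemma 2. ∎

We now verify the two regimes of constant bias, at fixed $\sigma_2,\dots,\sigma_M\ge0$.

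- As $\Lambda\to\infty$, we have $\sigma_1=\Lambda+O(1)$ and $A=O(1)$, while $U$ and $V$ stay bounded in $C^1$. Since $\int_{-\Lambda}^\Lambda g\,d\omega/s=1/s_0$, both kernels have $L^1$ norm $O(1/\Lambda)$. Thus $G\to0$ and $\Gamma\to0$.
- As $b\to0$ at fixed $\Lambda$, the kernels converge in $L^1$ to those of the unbiased state. That state is linearly stable when $S>0$ and $\partial_\Lambda S>0$. So $G<1$ for small $b$, the norms $N_a,N_c$ stay bounded, and $\Gamma\to0$.

### Proof of Theorem 3, part 2

We prescribe a real field $H=\Lambda+a(t)$ on a finite interval, and define $u=H-F[\tilde\rho]$. Then $\tilde\rho$ solves the disturbed model, and $c=\psi=0$ by reflection symmetry. It suffices to make $\sup|u|/\sup|a|$ arbitrarily small, with $a$ arbitrarily small.

*The case $G\ge1$.* The solution $a_1$ of $a_1=k_a*a_1+1$ is unbounded. Otherwise $(1-\tilde k_a)\lambda\tilde a_1=1$ would hold for all $\lambda>0$ with $\lambda\tilde a_1$ bounded, although $1-\tilde k_a$ vanishes somewhere on $[0,\infty)$. Take $a=\varepsilon a_1$ on a long fixed interval. Ordinary linearization gives $u=\varepsilon+O(\varepsilon^2)$, as required.

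*The edge limit.* Now let $G<1$, so that $\gamma=G_e/(1-G)\ge1$. Take a continuous $W\ge0$ on a compact interval, vanishing at its left end $\tau_0$. Set

$$a=-\frac{2\varepsilon^2}\Lambda W(\tau),\qquad \tau=\tau_0+\varepsilon t .$$

Since $k_a$ is integrable, $k_a*a=Ga+o(\varepsilon^2)$ uniformly.

For an oscillator in the edge layer put $\omega=\Lambda-2\varepsilon^2E/\Lambda$ and $\tan\frac{\theta-\pi/2}2=\varepsilon\zeta/\Lambda$. Equation (8) becomes

$$\frac{d\zeta}{d\tau}=W-E+[1+O(\varepsilon^2)]\zeta^2,\qquad \zeta(\tau_0)\to-\sqrt E,$$

where the error term does not depend on $\zeta$. This equation is regular in the angle $\arctan\zeta$, so the continuous lift of that angle converges uniformly as $\varepsilon\to0$. The limit is given by $\zeta=-\chi'/\chi$, where

$$\chi''=(E-W)\chi,\qquad \chi(\tau_0)=1,\quad\chi'(\tau_0)=\sqrt E .$$

Let $n(E,\tau)$ be the number of zeros of $\chi$ before $\tau$. Each zero is one slip, so $\theta\to\pi/2+2\pi n(E,\tau)$ whenever $\chi(\tau)\ne0$. Put

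$$P(\tau)=\big|\{E>0:\ n(E,\tau)\text{ is odd}\}\big| .$$

At fixed $\tau$, $\chi(\tau)$ is analytic in $\sqrt E$ and vanishes for only countably many $E$. Since $U$ changes sign at each slip, dominated convergence over the two edges gives

$$\mathcal N=-\frac{2\varepsilon^2}\Lambda\,[2G_eP(\tau)+o(1)].$$

The same argument applies along any sequence $\tau_\varepsilon\to\tau$, so the error is uniform in $\tau$. Equation (14) now yields

$$\lim_{\varepsilon\to0}\frac{\sup|u|}{\sup|a|}=(1-G)\,\frac{\sup|W-2\gamma P|}{\sup W}.\tag{15}$$

*The self-similar profile.* We use the scale invariance of the inverse-square potential, familiar from quantum mechanics [16]. Let $\chi_\varkappa\sim e^{-x}$ be the decaying solution of $\chi''=(1-\varkappa/x^2)\chi$ on $x>0$. It is proportional to $\sqrt x$ times the Macdonald function of order $\sqrt{1/4-\varkappa}$. Its zeros $x_1>x_2>\cdots$ lie below $\sqrt\varkappa$ and can accumulate only at $0$.

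Let $\Pi(\varkappa)$ be the measure of $\{x^2:\chi_\varkappa(x)<0\}$. For $W_\infty=\varkappa/\tau^2$ on $\tau<0$, the solution decaying at $-\infty$ is $\chi_\varkappa(\sqrt E|\tau|)$. Therefore $P_\infty(\tau)=\Pi(\varkappa)/\tau^2$.

The function $\Pi$ vanishes for $\varkappa\le1/4$, and is continuous by dominated convergence. To find its growth, fix a small $\xi>0$ and consider $\xi\le x/\sqrt\varkappa\le1-\xi$. As $\varkappa\to\infty$, Sturm comparison shows that consecutive zeros there are $\pi(\varkappa/x^2-1)^{-1/2}[1+o(1)]$ apart. Adjacent positive and negative intervals thus have asymptotically equal measure in $x^2$. Letting $\xi\to0$ gives $2\Pi/\varkappa\to1$. Consequently

$$\inf_{\varkappa>0}\big|1-2\gamma\,\Pi(\varkappa)/\varkappa\big|=0\qquad\text{for }\gamma\ge1.\tag{16}$$

For $\gamma>1$ the infimum is attained. Then $W_\infty=2\gamma P_\infty$, which is the solution (12).

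*Truncation.* Take $W_T=\varkappa/\tau^2-\varkappa/T^2$ on $[-T,-1]$, extended by zero to the left. Then $W_\infty-\varkappa/T^2\le W_T\le W_\infty$, and Sturm comparison gives

$$n_\infty(E+\varkappa/T^2,\tau)\le n_T(E,\tau)\le n_\infty(E,\tau).$$

The counts $n_T$ and $n_\infty$ can differ only if $E$ lies within $\varkappa/T^2$ below some $x_k^2/\tau^2$. For every $\xi>0$ and all $\tau\le-1$, therefore,

$$|P_T-P_\infty|\le\xi+\#\{k:x_k^2>\xi\}\,\varkappa/T^2 .$$

So $P_T\to P_\infty$ uniformly as $T\to\infty$. The right side of Eq. (15) then tends to $(1-G)\,|1-2\gamma\Pi/\varkappa|$, which is arbitrarily small by Eq. (16). ∎

## References

[1] Y. Kuramoto, in *International Symposium on Mathematical Problems in Theoretical Physics* (Springer, 1975), p. 420.

[2] T. Tanaka and T. Aoyagi, Phys. Rev. Lett. **106**, 224101 (2011).

[3] P. S. Skardal and A. Arenas, Phys. Rev. Lett. **122**, 248301 (2019).

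[4] C. Bick, P. Ashwin and A. Rodrigues, Chaos **26**, 094814 (2016).

[5] P. S. Skardal and A. Arenas, Commun. Phys. **3**, 218 (2020).

[6] R. Wang, Y. Zhang and G. Bianconi, *Cup and cap synchronization: higher-order node dynamics from topology*, arXiv:2611.16979.

[7] G. S. Costa, M. Novaes and M. A. M. de Aguiar, *Exact solutions of the Kuramoto model with asymmetric higher order interactions of arbitrary order*, arXiv:2501.05670.

[8] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[9] H. Daido, Phys. Rev. Lett. **77**, 1406 (1996).

[10] M. Komarov and A. Pikovsky, Phys. Rev. Lett. **111**, 204101 (2013).

[11] C. Xu, X. Wang and P. S. Skardal, *Bifurcation analysis and structural stability of simplicial oscillator populations*, arXiv:2002.03166.

[12] C. Xu and P. S. Skardal, *Spectrum of extensive multiclusters in the Kuramoto model with higher-order interactions*, arXiv:2010.02300.

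[13] R. Mirollo and S. H. Strogatz, J. Nonlinear Sci. **17**, 309 (2007).

[14] H. Dietert, B. Fernandez and D. Gérard-Varet, Commun. Pure Appl. Math. **71**, 953 (2018).

[15] G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2, Theorem 4.1.

[16] K. M. Case, Phys. Rev. **80**, 797 (1950).

## Supplementary Information

### Expansions for Gaussian frequencies

For $\hat g=e^{-t^2/2}$, Eq. (13) gives

$$X_1=\sqrt{\tfrac\pi8}\,\Lambda\Big(1-\frac{\Lambda^2}8\Big)+O(\Lambda^5),\qquad X_2=\frac{\Lambda^2}4+O(\Lambda^4),$$

$$(X_{1/2},X_{3/2},X_{5/2})=\frac{4b\Lambda}{\sqrt\pi}\Big(\frac13,\frac15,\frac1{21}\Big)+O(\Lambda^3).$$

For $(h_1,h_2)=(5,2)$, Eq. (3) gives

$$\Theta_2=\tfrac58X_1+\tfrac5{16}X_1X_2+O(\Lambda^5),$$

$$\Theta_3=\tfrac18X_{1/2}(X_{1/2}+X_{3/2})+X_1X_{1/2}\big[\tfrac38X_{1/2}+\tfrac1{32}(X_{3/2}+X_{5/2})\big]+O(\Lambda^4).$$

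Hence

$$\Theta_3=\frac{16}{45\pi}b^2\Lambda^2+\frac{223}{315\pi}X_1b^2\Lambda^2+O(\Lambda^4).$$

Substitution in Eq. (4) gives Eq. (6), with $\sigma_c=\sqrt{8/\pi}-5\sigma_2/8$.

For $h=(1,2)$ we have $\Theta_2=X_1$ and $\Theta_3=X_1X_{1/2}^2$. Thus $\alpha=1/\sqrt{8\pi}$ and $\beta=16\sigma_3/(9\pi)$.

For $h=(5,1,2)$ with $\sigma_3=0$ we have $\Theta_4=\Theta_2X_{1/2}^2$. Thus $\alpha=1/\sqrt{8\pi}-5\sigma_2/64$ and $\beta=10\sigma_4/(9\pi)$. In both cases $b^{\star2}=\alpha/\beta$.

### The edge avalanche for Gaussian frequencies

For a real field, the integer order parameters are $X_k=\int g\,z^k\,d\omega$, where $\dot z=i\omega z+H(1-z^2)/2$. The function $z$ is analytic and bounded by $1$ for $\operatorname{Im}\omega>0$. For Gaussian $g$ we may therefore move the contour to $\operatorname{Im}\omega=1$.

The stationary value $z_*$ has $\operatorname{Re}z_*\ge0$. On the new contour, deviations from it thus relax at rate $\operatorname{Re}(\Lambda z_*-i\omega)\ge1$. Each $X_k$ then responds to $a$ through an integrable kernel, with an error $O(\ell^2)$ uniform in time. The integral of that kernel is $dX_k/d\Lambda$.

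These kernels replace $Ae^{-s_0t}$ in Eq. (9). Equation (11), Lemma 2 with $c=0$, and the proof of part 2 of Theorem 3 are otherwise unchanged. Hence, for Gaussian frequencies too, no constant-bias state with $\partial_\Lambda S\le0$ is robustly stable.
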